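\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ex}{{\bf E}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\gnd}{\ensuremath{{\mathcal G}_{n,d}}}
\newcommand{\cnd}{\ensuremath{{\mathcal C}_{n,d}}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\def\whp{w.h.p.}

\title{The Chromatic Number of Random Regular Graphs,\\
up to One Degree per Color}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k\ge3$, a random $d$-regular graph is $k$-colorable with high probability whenever $d\le(2k-1)\log k-1$. This determines its chromatic number for all $d$, with at most one exception for each $k$. The only exceptions up to $100$ are $d=5,9,14,19,43,85$.
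\end{abstract}

\section{Introduction}

In~\cite{AM}, Achlioptas and Moore showed that \whp\footnote{With probability tending to $1$ as $n\to\infty$, where $d$ is fixed and $dn$ is even. Logarithms are natural.}\ the chromatic number of the random $d$-regular graph $\gnd$ is $k$, $k+1$ or $k+2$, where $k$ is least with $d<2k\log k$. Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} eliminated the third value by proving $k$-colorability for $d<2(k-1)\log(k-1)$. Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} then proved $k$-colorability for
\[ d\le(2k-1)\log k-2\log2-o_k(1) \]
and non-$k$-colorability for $d\ge(2k-1)\log k-1+o_k(1)$. Their error terms are not explicit, so they give no bound for any particular $k$. Ayre, Coja-Oghlan and Greenhill~\cite{ACG} gave a non-colorability criterion for every $k$, which is predicted to be sharp~\cite{ZK}. Between it and~\cite{KPW}, $54$ of the degrees $3\le d\le100$ are undecided.

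Here we replace $2\log 2$ by the optimal constant $1$, remove the error term, and cover every $k$. Let
\[ \ell_k=(2k-1)\log k-1\enspace . \]

\begin{theorem}\label{thm:col}
For every $k\ge3$ and every $3\le d\le\ell_k$, \whp\ $\gnd$ is $k$-colorable.
\end{theorem}

Combining this with~\cite{ACG} gives the following.

\begin{theorem}\label{thm:chi}
Given $d\ge3$, let $k\ge3$ be least with $d\le\ell_k$. Then \whp\ $\chi(\gnd)=k$, unless $k\ge4$ and
\[ \ell_{k-1}<d<\ell_{k-1}+\frac{2\log(k-1)+1}{k-1}\enspace , \]
in which case \whp\ $\chi(\gnd)$ is $k-1$ or $k$. For each $k$ this interval contains at most one integer.
\end{theorem}

This settles $48$ of the $54$ degrees mentioned above. Some examples follow.
\[\begin{array}{c|cccccccc}
d&7,8&12,13&17,18&22\mbox{--}24&28\mbox{--}30&34\mbox{--}36&40\mbox{--}42&97\mbox{--}100\\ \hline
\mbox{by \cite{KPW,ACG}}&\;4,5\;&\;5,6\;&\;6,7\;&\;7,8\;&\;8,9\;&\;9,10\;&\;10,11\;&\;18,19\\
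\chi(\gnd)&4&5&6&7&8&9&10&18
\end{array}\]

\subsection{Preliminaries and outline of the proof}

We apply the second moment method to weighted colorings, charging a constant factor for each color to which a single vertex could switch. Weighted second moments were used for $k$-SAT by Achlioptas and Peres~\cite{AP}. Controlling such free vertices is also the idea behind~\cite{DKKKPW} for $5$-regular graphs and~\cite{CP} for NAE-SAT. As in~\cite{BBS}, the second moment reduces to an entropy inequality between stars and edges, and as in~\cite{KPW} we finish by small subgraph conditioning. The new step is the proof of the entropy inequality. We bound it in two ways by sums over the rows of the overlap matrix, and then optimize one row at a time, in the spirit of Achlioptas and Naor~\cite{AN}.

Throughout, $\cnd$ is the configuration model, $D$ is relative entropy, and
\begin{gather*}
q=k-1,\qquad L=\log k,\qquad m=d/(k-2),\qquad \varphi(y)=y\log y-y+1,\\
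\lambda=q(1-1/q)^d,\qquad \Delta=L+\tfrac d2\log(1-1/k)\enspace .
\end{gather*}
The ratio $\varphi(y)/(y-1)^2$ is decreasing. We also use
\begin{gather}
\frac1{k-1/2}<-\log\Bigl(1-\frac1k\Bigr)<\frac{1+1/(12kq)}{k-1/2}\enspace ,\label{eq:log}\\
D(P\|P')\ge\ex_P\,G-\log\ex_{P'}\,\e^G\quad\mbox{for every function $G$}\enspace .\label{eq:dv}
\end{gather}
Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:ext}
Let $k\ge4$ and $d=\lfloor\ell_k\rfloor$. Then \whp\ every assignment of colors to the neighbors of vertex $n$ extends to a proper $k$-coloring of $\gnd-n$.
\end{theorem}

\noindent{\em Proof of Theorem~\ref{thm:col}.}
The case $k=3$ is Brooks' theorem together with~\cite{SW}. Let $k\ge4$ and let $n$ be even. For $3\le d<d'$, the graph ${\mathcal G}_{n,d'}$ is contiguous to the edge-disjoint union of $\gnd$ and $d'-d$ random perfect matchings~\cite[Sect.~4]{W}. So Theorem~\ref{thm:ext} extends to all $d\le\ell_k$. Giving all neighbors of $n$ the same color, we can color $\gnd$.

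If $n$ is odd, delete $d/2$ random edges of $\gnd$ and join their ends to a new vertex. Every $d$-regular graph on $n+1$ vertices whose last vertex is in no triangle arises in $(d-1)!!$ ways. Hence the result is within $o(1)$ of ${\mathcal G}_{n+1,d}$ in total variation. Now prescribe distinct colors on the two ends of each deleted edge. \proofend

\noindent{\em Proof of Theorem~\ref{thm:chi}.}
The case $\alpha=0$ of~\cite[Thm~1.1]{ACG} states that for $k\ge3$, \whp\ $\chi(\gnd)>k$ if
\[ \Sigma=\log\sum_{i=1}^k(-1)^{i-1}\binom ki\Bigl(1-\frac ik\Bigr)^d-\frac d2\log\Bigl(1-\frac1k\Bigr)<0\enspace . \]
Since $\gnd$ is \whp\ not bipartite, it suffices to show that $\Sigma<0$ when $d=\ell_k+t$ with $t\ge(2L+1)/k$.

Bonferroni's inequalities give $\Sigma\le\Delta$ and $\Sigma\le\Delta+\log(1-\lambda/2+\lambda^2/6)$. By~\eqref{eq:log}, $\Delta<(1-t)/(2k-1)$, which settles $t\ge1$. For $k=3,4,5,6$ we have $d\ge6,10,15,20$ respectively, and again $\Delta<0$. Let $k\ge7$ and $t<1$. Then $\lambda\le1/k$, so $\Sigma\le\Delta-\frac\lambda2(1-\frac\lambda8)$, and it is enough that
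\[ -k\log\bigl((k-\tfrac12)\lambda(1-\tfrac\lambda8)\bigr)\le kt+kt^2/2\enspace . \]
By~\eqref{eq:log} the left side is at most $1.63+(2L-1+t)(1+1.91/k)+(0.7+0.33L)/k$. At $t=(2L+1)/k\le0.7$ this is at most $2L+0.63+(6.15L+1.13)/k$, which is less than the right side. The right side grows faster in $t$. \proofend

\section{Weighted stars}

From now on $k\ge4$ and $d=\lfloor\ell_k\rfloor$, so that $d\le8q^2/9$. Fix $u\in[0,1/2]$ and put $w=1-u$. The values of $u$ chosen in Section~\ref{sec:par} satisfy $u\lambda\le1/46$, with $u=0$ for $k\le6$.

A {\em star} is a tuple $S=(X,Y_1,\dots,Y_d)$ of colors with all $Y_l\ne X$. Let $N_b$ count the leaves of color $b$, and let $M$ count the colors $b\ne X$ with $N_b=0$. For a uniform star, $\ex M=\lambda$ and $W:=\ex\,w^M\ge1-u\lambda$. Let $\nu$ be the law with density $w^M/W$, and let $\bar\lambda=\ex_\nu M$. Then
\begin{equation}\label{eq:T}
T:=D(\nu\|\unif)=\bar\lambda\log w-\log W\enspace ,\qquad w\lambda\le\bar\lambda\le\frac{w\lambda}{1-u\lambda}\enspace .
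\end{equation}
The upper bound on $\bar\lambda$ follows from $Mw^M\le wM$. The lower bound holds because conditioning one color to be absent makes the others more likely to appear. Set $c=0$ if $u=0$, and otherwise
\[ c=\frac{u^2\lambda q^2}{(1-u\lambda)^2(2q-\e^2)}\enspace . \]

\begin{lemma}\label{lem:cov}
Let $(Y_l,Y'_l)$, $l\le d$, be independent samples from a law $\beta$ on $[q]^2$. Let $M,M'$ count the symbols missing from the two sequences. Then
\[ \ex\,w^{M+M'}\le W^2\exp\bigl(c\,D(\beta\|\unif)\bigr)\enspace . \]
\end{lemma}

\noindent{\em Proof.}
Assume $u>0$ and, by continuity, that the marginals $p,p'$ of $\beta$ are positive. Let $\rho$ be the maximal correlation of $\beta$. Let $\Theta(p)$ be the value of $\ex\,w^{M+M'}$ when $Y_l$ has law $p$, and $Y'_l$ equals $Y_l$ with probability $\rho$ and is otherwise an independent sample from $p$. In terms of the Efron--Stein components $f_U$ of $w^M$ under $p^{\otimes d}$, we have $\Theta(p)=\sum_{U\subseteq[d]}\rho^{|U|}\|f_U\|^2$. The same decomposition and Cauchy--Schwarz give $\ex\,w^{M+M'}\le\sqrt{\Theta(p)\Theta(p')}$ (see~\cite{M}).

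We claim that averaging $p_a$ and $p_b$ does not decrease $\Theta$. Condition on which samples are shared, and on all symbols with $a$ and $b$ merged. The probability that $i\ge1$ merged samples agree is $2^{1-i}+\alpha_i$, where
\[ \alpha_i=(1-2^{1-i})\,\ex\,t^{|U_i|}\enspace ,\qquad t=\frac{|p_a-p_b|}{p_a+p_b}\enspace , \]
$U_i$ is a random nonempty even subset of $[i]$, and $\alpha_1=0$. Since $|U_i|$ increases stochastically with $i$, we have $\alpha_l\le2\alpha_i$ for $l\ge i\ge2$. Suppose the two sequences contain $i$ and $j$ merged samples, $l$ in all. If none is shared, the two weights are independent, and each has its largest mean at $t=0$. Otherwise, the mean of their product exceeds its value at $t=0$ by a positive multiple of $u\alpha_l-\alpha_i-\alpha_j\le0$. This proves the claim.

So $\Theta$ is largest at the uniform law, where the components with $|U|=1$ vanish by symmetry. The events that given symbols are missing are negatively correlated, so ${\rm Var}\,w^M\le u^2\,{\rm Var}\,M\le u^2\lambda$. Thus $\ex\,w^{M+M'}\le W^2+\rho^2u^2\lambda$.

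It remains to bound $\rho$. Let $r=q\max(\min p,\min p')\le1$. The ratios $R_{ab}=\beta_{ab}/(p_ap'_b)$ are at most $q/r$, and $\rho^2\le\sum p_ap'_b(R_{ab}-1)^2$. Hence
\[ D(\beta\|p\otimes p')=\sum p_ap'_b\,\varphi(R_{ab})\ge\rho^2\,\frac rq\Bigl(\log\frac qr-1\Bigr)\enspace . \]
Each marginal has relative entropy at least $\varphi(r)/q$ with respect to the uniform law. As $\rho\le1$, adding up gives
\[ qD(\beta\|\unif)\ge\rho^2\bigl(r\log(qr)-3r+2\bigr)\ge\rho^2(2-\e^2/q)\enspace , \]
and the lemma follows. \proofend

\section{Establishing colorability in two moments}

Let $\Omega=\{(i,j):i\ne j\}$ and $Q=|\Omega|$. A star at a vertex gives its $l$th copy the {\em label} $(X,Y_l)\in\Omega$. Fix arbitrary labels on the copies of vertex $n$. An assignment of stars $S_v$ to the other vertices is {\em consistent} with a configuration if matched copies have reversed labels. It is {\em typical} if its empirical law is within $n^{-1/3}$ of $\nu$. Let $Z$ be the sum of $\prod_{v<n}\nu(S_v)$ over all typical assignments consistent with $\cnd$. If $Z>0$ and there are no loops, the second coordinates of the fixed labels, viewed as colors of the neighbors of $n$, extend to a proper coloring of $\cnd-n$.

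Let $R$ be the reversal operator on $\mathbb R^\Omega$. Let $K$ be the transition matrix from the first label of a $\nu$-star to its second label. Write $V={\mathbf 1}^\perp$, and let $\Xi$ be the restriction of $KR$ to $V$. We will prove that $\Xi$ has spectral radius less than $(d-1)^{-1/2}$, and that
\begin{align}
\ex[Z]&\sim Q^{-dn/2}\det(I-(d-1)\Xi)^{-1/2}\enspace ,\label{eq:first}\\
\ex[Z^2]&\le(1+o(1))\,\ex[Z]^2\det(I-(d-1)\,\Xi\otimes\Xi)^{-1/2}\enspace .\label{eq:second}
\end{align}

\noindent{\em Proof of Theorem~\ref{thm:ext}.}
Let $C_l$ count the $l$-cycles of $\cnd$. These are asymptotically independent Poisson variables with means $\alpha_l=(d-1)^l/(2l)$. Put $\delta_l={\rm tr}\,\Xi^l={\rm tr}(KR)^l-1$.

Choose a configuration and an assignment with probability proportional to their contribution to $Z$. The stars then have empirical law $\nu+o(1)$. Given the stars, the copies with each label are matched uniformly to those with the reversed label. There are $(1+o(1))\,nd(d-1)K_{ee'}/Q$ ordered pairs of copies at a common vertex with labels $e,e'$, and two copies with reversed labels are matched with probability $(1+o(1))Q/(dn)$. So the expected number of $l$-cycles tends to $\alpha_l\,{\rm tr}(KR)^l$. Tuples of disjoint cycles contribute the corresponding products. Intersecting tuples have more edges than vertices and contribute $O(1/n)$. Hence, for falling factorials,
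\[ \ex\Bigl[Z\prod_l(C_l)_{j_l}\Bigr]\sim\ex[Z]\prod_l\bigl(\alpha_l(1+\delta_l)\bigr)^{j_l}\enspace . \]
Expanding its logarithm shows that the determinant factor in~\eqref{eq:second} equals $\exp(\sum_l\alpha_l\delta_l^2)<\infty$.

Under these conditions, the small subgraph conditioning theorem (\cite{J}, \cite[Thm~4.1]{W}) states that \whp\ $Z>0$, given that $C_l=0$ whenever $\delta_l=-1$. Here $\delta_l=-1$ only for $l=1$. Finally, $\cnd$ is simple with probability bounded away from $0$, and there are finitely many labelings of vertex $n$. \proofend

\section{The first moment}

Let $\Pi$ be the orthogonal projection of $\mathbb R^\Omega$ onto functions of the first color. By symmetry, $K=\Pi+\kappa(I-\Pi)$ with $\kappa=(W_=-W_{\ne})/(qW)$. Here $W_=$ and $W_{\ne}$ are the means of $w^M$ for a uniform star given $Y_1=Y_2$ and given $Y_1\ne Y_2$. Coupling the other leaves gives $0\le W_{\ne}-W_=\le u(1-1/q)^{d-2}$. Since $d\le(k-2)^2$ when $u>0$,
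\begin{equation}\label{eq:kappa}
-1/(40d)\le\kappa\le0\enspace .
\end{equation}
For $f$ of mean zero, $\Xi$ acts on the span of $f(i)$ and $f(j)$ with characteristic polynomial $t^2+(1-\kappa)t/q-\kappa$. Its remaining eigenvalues are $\pm\kappa$. So its spectral radius is at most $\max\{(1+|\kappa|)/q,\sqrt{|\kappa|}\}<(d-1)^{-1/2}$.

Let $\vx$ be the vector of label counts. Let $P_\nu$ be its law when the $S_v$ are independent with law $\nu$, and $P_0$ its law when all $dn$ labels are independent and uniform. The probability of consistency depends only on $\vx$, and every configuration has $Q^{dn/2}$ consistent labelings by $\Omega$. Therefore
\begin{equation}\label{eq:ratio}
Q^{dn/2}\,\ex[Z]=\ex\bigl[P_\nu(\vx,\mbox{typical})/P_0(\vx)\bigr]\enspace ,
\end{equation}
where on the right $\vx$ counts the labels at both ends of $dn/2$ independent, uniformly labeled edges.

Write $\vx=(dn/Q){\mathbf 1}+\sqrt{dn/Q}\,\vy$. The limiting covariance of $\vy$ on $V$ is $I$ under $P_0$, is $C=I+(d-1)K$ under $P_\nu$, and is $I+R$ under the edge law. Differences of count vectors of stars generate a sublattice of index $d^{k-1}$ in the integer vectors of sum zero. It is defined by the total count of each first color being divisible by $d$. Any two colors are both different from some third color, so differences of edge counts meet every coset of this sublattice. By the local limit theorem, $P_\nu/P_0$ is asymptotic to $d^{k-1}$ times the ratio of the Gaussian densities on one coset, and $\vx$ equidistributes over the cosets. The index cancels, and~\eqref{eq:ratio} tends to
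\[ (\det C)^{-1/2}\,\ex\,\e^{-\vy^T(C^{-1}-I)\vy/2}=\det\bigl(C+(I-C)(I+R)\bigr)^{-1/2}\enspace , \]
with determinants taken on $V$. This is~\eqref{eq:first}.

To justify the limit, we check that $C^{-1}-I/2$ is positive definite on the $R$-invariant vectors of $V$. For such a unit vector, $\|\Pi\vy\|^2\le(1-1/q)/2$. By~\eqref{eq:kappa}, $C^{-1}\succeq I-\Pi$, so the form is positive. Thus the exponential rate of the summands has a nondegenerate local maximum at the uniform vector. The local limit theorem for exponentially tilted laws then bounds the summands by a summable Gaussian in a fixed neighborhood of $\vx/(dn)={\mathbf 1}/Q$, and typicality confines us to that neighborhood. For bounded $\vy$, the requirement of typicality changes $P_\nu$ by only $\exp(-\Omega(n^{1/3}))$.

\section{The second moment}

The variable $Z^2$ is a sum of the same kind, with labels in $\Omega^2$, star law $\nu\otimes\nu$, and operators $K\otimes K$ and $R\otimes R$. Consider first the count vectors in a small fixed neighborhood of the uniform one. For these we drop typicality and repeat the last section. The lattice index cancels for the same reason as before.

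A reversal-invariant unit vector orthogonal to $\mathbf 1$ now has $\|(\Pi\otimes\Pi)\vy\|^2\le(1+q^{-2})/2$. The eigenvalues of $K\otimes K$ are $1$, $\kappa$ and $\kappa^2$. So $\vy^TC^{-1}\vy$ is at least
\[ \frac12\Bigl(\frac{1-q^{-2}}{1+(d-1)\kappa^2}+\frac{1+q^{-2}}d\Bigr)>\frac12\enspace , \]
because $d/q^2+(d\kappa)^2<1$. The orthogonal complement of $\mathbf 1$ is $(V\otimes{\mathbf 1})\oplus({\mathbf 1}\otimes V)\oplus(V\otimes V)$, and the determinant factors accordingly. This gives the right side of~\eqref{eq:second}.

For the other count vectors, let $P$ be the empirical law of the pairs of stars, and let $\beta$ be the induced law of the pairs of labels. By~\eqref{eq:ratio} and Stirling's formula, each of the polynomially many $P$ contributes
\[ Q^{-dn}\exp\Bigl(-n\bigl(D(P\|\nu\otimes\nu)-\tfrac d2D(\beta\|\unif)\bigr)+o(n)\Bigr)\enspace . \]
The marginals of $P$ tend to $\nu$, and symmetrizing $P$ over the leaves can only decrease $D(P\|\nu\otimes\nu)$. By compactness, \eqref{eq:second} follows from the next statement, in which $I(\cdot\,;\cdot)$ is mutual information.

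\begin{proposition}\label{prop:ent}
Let $(S,S')$ be a coupling of two $\nu$-stars, invariant under simultaneous permutations of the leaves. Write $Y=Y_1$ and $Y'=Y'_1$. Suppose that the law $\beta$ of $(X,X',Y,Y')$ equals that of $(Y,Y',X,X')$ and is not uniform on $\Omega^2$. Then
\[ \Psi:=I(S;S')-\frac d2\,I(X,Y;X',Y')>0\enspace . \]
\end{proposition}

\section{Two relaxations}

The {\em overlap matrix} $A_{ij}=k\Pr[X=i,X'=j]$ is doubly stochastic. For a probability vector $r$ on $[k]$, let
\[ I(r)=\sum_jr_j\log(kr_j),\qquad J(r)=\frac d2\sum_jr_j\log\Bigl(1+\frac{kr_j-1}{q^2}\Bigr),\qquad\psi=I-J\enspace . \]
By convexity, $J\ge0$. Write $\bar I,\bar J,\bar\psi$ for the averages over the rows $A_a$ of $A$.

Given $x=(X,X')$, let $P_x$ be the law of the $d$ pairs of leaves and $\beta_x$ the law of one pair. On the $q^2$ pairs $y$ that differ from $x$ in both coordinates, define the probability law $\hat\beta_x(y)=A_y/(k-2+A_x)$. Put
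\[ \cC=\ex\,D(P_x\|\beta_x^{\otimes d}),\qquad\cD=\ex\,D(\beta_x\|\hat\beta_x),\qquad\cE=\ex\,D(\beta_x\|\unif)\enspace . \]
The chain rule gives $I(X,Y;X',Y')=\bar I+\cE$ and $I(S;S')=\bar I+d\cE+\cC-2T$. Since $(Y,Y')$ also has law $A/k$, we have $\cE=\bar I+\cD-2\bar J/d$. Therefore
\begin{equation}\label{eq:psi}
\Psi=\bar\psi+\frac d2\cD+\cC-2T\enspace .
\end{equation}

Our first bound is for overlaps with no large entry. Apply~\eqref{eq:dv} to $P_x$ with $G=(M+M')\log w$. Lemma~\ref{lem:cov} and~\eqref{eq:T} give $\cC-2T\ge-c\,\cE\ge-c(\bar I+\cD)$, and so
\begin{equation}\label{eq:A}
\Psi\ge\bar\psi-c\bar I+(d/2-c)\cD\enspace .
\end{equation}

For the second bound, fix $\eps_1\in[0,1/2]$ and $z\in(0,w^2]$. Call a row {\em heavy} if it has an entry greater than $1-\eps_1$, and {\em light} otherwise. Let $B$ index the heavy rows. After permuting the colors of $S'$, their large entries are $A_{aa}=1-\eps^{(a)}$. For $\eps\in[0,1/2]$, put $\pi=\eps/(k-2)$ and
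\[ \omega=1-(1-z)(1-\pi)^d,\qquad\xi=1-(1-z)(1-\pi)^{d-1},\qquad v=1/\xi-1\enspace , \]
so that $\omega/\xi=1+v\pi$. A subscript $a$ on these denotes the value at $\eps^{(a)}$. Let $h(p)=\lambda(1+m)/q-\lambda mp$ be the tangent to $(1-p)^d$ at $p=1/q$, and set
\begin{align*}
h_0&=(1-z)h(0)\enspace ,\\
T_0&=w\lambda\log w-u\lambda-2\log(1-u\lambda)\enspace ,\\
T_1&=\frac{w\lambda}{1-u\lambda}\log\frac{w^2}z-(1-z)\lambda-2\log(1-u\lambda)\enspace .
\end{align*}

\begin{lemma}\label{lem:B}
We have
\begin{align*}
k\Psi\ge{}&\sum_{a\notin B}\bigl(\psi(A_a)-T_0\bigr)\\
&+\sum_{a\in B}\Bigl(\psi(A_a)-T_1-\eps^{(a)}(\log\omega_a+h_0)-\frac m2v_a^2\sum_{b\ne a}A_{ab}^2\Bigr)\enspace .
\end{align*}
\end{lemma}

\noindent{\em Proof.}
Let $z_b=z$ for $b\in B$, and $z_b=w$ otherwise. Let $G=\sum_{b\ne X}{\mathbf 1}_{\{N_b=0\}}\log z_b$, a function of $S$. Fix $x=(i,j)$, and let $p$ be the law of $Y$ given $x$. By data processing, $\cC_x=D(P_x\|\beta_x^{\otimes d})$ is at least the relative entropy of the leaves of $S$ with respect to $p^{\otimes d}$. Multinomial counts are negatively associated~\cite{JP}, so
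\[ \ex_p\,\e^G\le\prod_{b\ne i}\bigl(1-(1-z_b)(1-p_b)^d\bigr)\enspace . \]
Thus~\eqref{eq:dv} gives
\begin{equation}\label{eq:plain}
\cC_x\ge\ex[G\mid x]+\sum_{b\ne i}(1-z_b)h(p_b)\enspace .
\end{equation}

When $j\in B$ and $j\ne i$ we use $G+N_j\log\xi_j$ instead. Let $\tilde p$ be $p$ with $p_j$ multiplied by $\xi_j$, renormalized, and let $y=1-p_j$. Negative association under $\tilde p$ gives
\[ \ex_p\bigl[\e^G\xi_j^{N_j}\bigr]\le\Bigl(\bigl(\xi_j+(1-\xi_j)y\bigr)^d-(1-z)y^d\Bigr)\prod_{b\ne i,j}\bigl(1-(1-z_b)(1-\tilde p_b)^d\bigr)\enspace . \]
The first factor is at most $\omega_j(\xi_j/\omega_j)^d$, by convexity of $t^d$ with weights $\omega_j$ and $1-\omega_j$. The differences $\tilde p_b-p_b$, $b\ne j$, are nonnegative and sum to at most $p_j$. Hence for these $x$ we may add to the right side of~\eqref{eq:plain} the quantity
\begin{equation}\label{eq:extra}
-h_0-\log\omega_j+d\log(\omega_j/\xi_j)+d\,p_j\log\xi_j\enspace .
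\end{equation}

The last two terms are paid for by $\cD$. For $x=(i,j)$ with $i\ne j$, apply~\eqref{eq:dv} to $\beta_x$ and $\hat\beta_x$ with the function
\[ -{\mathbf 1}_{\{Y=j\in B\}}\log\xi_j-{\mathbf 1}_{\{Y'=i\in B\}}\log\xi_i\enspace . \]
Under $\hat\beta_x$, these two events have probabilities at most $\pi_j$ and $\pi_i$. Their intersection has probability at most $A_{ji}/(k-2)$. So when $i,j\in B$, the exponential moment is at most
\[ (1+v_j\pi_j)(1+v_i\pi_i)\bigl(1+v_iv_jA_{ji}/(k-2)\bigr)\enspace , \]
and otherwise the factors involving an index outside $B$ are omitted. Now average over $x$. For $a\in B$, each of the events $X\ne X'=a$ and $X'\ne X=a$ has probability $\eps^{(a)}/k$. By the symmetry of $\beta$, also $\Pr[X'=Y=a]=\Pr[X=Y'=a]$. Therefore
\[ \frac d2\cD\ge-d\sum_{a\in B}\Bigl(\Pr[X'=Y=a]\log\xi_a+\frac{\eps^{(a)}}k\log\frac{\omega_a}{\xi_a}\Bigr)-\frac m{2k}\sum_{\substack{i,j\in B\\ i\ne j}}v_iv_jA_{ij}A_{ji}\enspace . \]
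The first sum cancels the average of the last two terms of~\eqref{eq:extra}. In the second, use $2v_iv_jA_{ij}A_{ji}\le v_i^2A_{ij}^2+v_j^2A_{ji}^2$.

Finally, the right side of~\eqref{eq:plain} averages to $\frac1k\sum_b(\bar\lambda\log z_b+(1-z_b)\lambda)$. By~\eqref{eq:T}, the summand minus $2T$ is at least $-T_1$ for $b\in B$, and at least $-T_0$ otherwise. Substituting in~\eqref{eq:psi} completes the proof. \proofend

\section{Optimizing row by row}

Write $\psi(\eps)$ and $I(\eps)$ for the values at the row $r(\eps)=(1-\eps,\eps/q,\dots,\eps/q)$, where $0\le\eps\le q/k$. With $H$ the binary entropy, $I(\eps)=L-H(\eps)-\eps\log q$ and
\begin{equation}\label{eq:row}
\Delta-\psi(\eps)=H(\eps)+\eps\log q+\frac d2\Bigl((1-\eps)\log\bigl(1-\tfrac\eps q\bigr)+\eps\log\bigl(1-\tfrac1q+\tfrac\eps{q^2}\bigr)\Bigr)\enspace .
\end{equation}
Fix $\eta\in(0,1/4)$, and let $f(t)=(1-\eta)t\log t-\frac d2t\log(k-2+t)$. Then $\psi-\eta I=\sum_jf(r_j)+{\rm const}$. Square brackets denote divided differences. Let
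\[ \gamma=(t\log t)\bigl[\tfrac1{2q},\tfrac1{2q},\tfrac12\bigr]=\frac{2q(q\log q-q+1)}{(q-1)^2}\ge2(\log q-1)\enspace . \]

\begin{lemma}[light rows]\label{lem:light}
The function $\varrho(\eps)=(\psi(\eps)-\eta I(\eps))/(q/k-\eps)^2$ is convex. Suppose that $f[\frac1{2q},\frac1{2q},\frac12]\ge0$, which holds if $(1-\eta)\gamma\ge m/2$. If $\varrho\ge0$ on $[\eps_1,q/k)$, then $\psi(r)\ge\eta I(r)$ for every light row $r$. In particular, this is so if $\varrho(\eps_1)\ge0>\varrho(\eps')$ for some $\eps'<\eps_1$.
\end{lemma}

\noindent{\em Proof.}
The second, third and fourth derivatives of $t\log(k-2+t)$ are at most $2/(k-2)$, $3/(k-2)^2$ and $8/(k-2+t)^3$ in absolute value. The first bound gives the sufficient condition. The others give $f'''<0$ on $(0,1/2]$ and $f''''>0$ on $(0,1]$. So $\psi(\eps)-\eta I(\eps)$ has a convex second derivative. It has a double zero at $q/k$, and Taylor's integral formula shows that $\varrho$ is convex.

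If $\max r=1-\eps\ge1/2$, the other entries $t$ satisfy $f[\eps/q,\eps/q,t]\ge0$. They therefore lie where $f$ is above its tangent at $\eps/q$, and replacing $r$ by $r(\eps)$ does not increase $\sum f(r_j)$.

If $\max r<1/2$, choose $\eps\ge1/2$ with $\|r(\eps)\|_2=\|r\|_2$, or take $\eps=1/2$ if $\|r\|_2>\|r(1/2)\|_2$. In both cases $\max r\le1-\eps$. Consider the quadratic that is tangent to $f$ at $\eps/q$ and meets it at $1-\eps$. It lies below $f$ on $[0,1-\eps]$, and its leading coefficient is nonnegative when $\eps=1/2$. Summing it over the entries shows again that $r(\eps)$ is no worse than $r$. \proofend

For the heavy rows, define
\begin{gather*}
\zeta=\frac{(1-z)^2}{4z}\cdot\frac d{d-1}\enspace ,\qquad\sigma=\frac{m-1}2-\min\Bigl\{\frac16,\frac d{4q^2}\Bigr\}\enspace ,\qquad g(\eps)=\e^{\sigma\eps}\omega(\eps)\enspace ,\\
\Lambda=q\Bigl(1-\frac1q\Bigr)^{d/2}\exp\Bigl(h_0+\frac{\zeta-d}{2q}\Bigr)\enspace ,\\
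F(\theta)=T_1-\Delta+\sup_{0<\eps\le\eps_1}\eps\Bigl(1+\theta+\log\frac{\Lambda g(\eps)}\eps\Bigr)\enspace .
\end{gather*}

\begin{lemma}[heavy rows]\label{lem:heavy}
Let $k\ge5$ and $\gamma\ge m\eps_1+\zeta$. For every $\theta\ge0$, the term of a heavy row $a$ in Lemma~\ref{lem:B} is at least $\theta\eps^{(a)}-F(\theta)$. Moreover, for $0<\eps_0\le\eps_1$ put
\[ \Gamma=\max\Bigl\{g'(0),\frac{g(\eps_0)-z}{\eps_0}\Bigr\}\enspace ,\qquad\Upsilon=\Lambda\max\Bigl\{\frac{g(\eps_0)}{\eps_0},\frac{g(\eps_1)}{\eps_1}\Bigr\}\enspace . \]
If $\tau>0$ satisfies $\Gamma\Lambda\le\tau(\log(1/\tau)-\theta)$, then
\begin{equation}\label{eq:cert}
F(\theta)+\Delta\le T_1+\max\bigl\{z\Lambda/\tau,\ \eps_1(1+\theta+\log\Upsilon)\bigr\}\enspace .
\end{equation}
The second entry of the maximum may be omitted when $\eps_0=\eps_1$.
\end{lemma}

\noindent{\em Proof.}
Let $\eps=\eps^{(a)}$, which we may assume is positive. Since $v\le(1-z)/(z+(d-1)\pi)$, we have $m\eps v^2\le\zeta$. For $t\le\eps$,
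\[ (t\log t)[\eps/q,\eps/q,t]\ge\frac\gamma{2\eps}\ge\frac m2+\frac m2v^2\enspace . \]
So the term is smallest when the off-diagonal entries are equal. In that case its last summand is at least $-\zeta\eps/(2q)$. In~\eqref{eq:row} use
\begin{gather*}
H(\eps)\le\eps\log\frac\e\eps-\frac{\eps^2}2-\frac{\eps^3}6\enspace ,\qquad\log\Bigl(1-\frac\eps q\Bigr)\le-\frac\eps q-\frac{\eps^2}{2q^2}\enspace ,\\
\log\Bigl(1-\frac1q+\frac\eps{q^2}\Bigr)\le\log\Bigl(1-\frac1q\Bigr)+\frac\eps{q(q-1)}\enspace .
\end{gather*}
The term is then at least $\Delta-T_1-\eps\log(\e\Lambda g(\eps)/\eps)$, which is the first claim.

Put $s=m/(1-\pi)\ge2\sigma$. The third derivative of $\e^{\sigma\eps}(1-\pi)^d$ has the sign of $-(s-\sigma)^3+3(s-\sigma)s^2/d-2s^3/d^2$. This is negative because $d\ge12$. Hence $g'''>0$, so both $(g(\eps)-z)/\eps$ and $g(\eps)/\eps$ are convex. On $[\eps_0,\eps_1]$ this gives $\Lambda g/\eps\le\Upsilon$. On $(0,\eps_0]$ it gives $g\le z+\Gamma\eps$, and we conclude using $1+\log y\le y/\tau+\log\tau$. \proofend

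It remains to account for matrices with rows of both kinds. Here we use the column sums.

\begin{lemma}\label{lem:crit}
Suppose that $c<\eta$ and that $\psi\ge\eta I$ for all light rows. If $\eps_1=0$, then Proposition~\ref{prop:ent} holds. It also holds if $k\ge5$, $\gamma\ge m\eps_1+\zeta$, and there are $\mu>0$ and $\theta\ge0$ such that:
\begin{enumerate}
\item[(i)] $\psi(r)\ge\frac\mu k\sum_j\varphi(\min\{kr_j,1\})$ for all light rows $r$;
\item[(ii)] $T_2:=\frac\mu k(1-\e^{-\theta/\mu})\ge T_0$ and $F(0)<0$;
\item[(iii)] $F(\theta)<q\min\{T_2-T_0,-F(0)\}$.
\end{enumerate}
Condition (i) is automatic for $\mu=\eta$.
\end{lemma}

\noindent{\em Proof.}
Let $s=|B|$. If $s=0$, then~\eqref{eq:A} gives $\Psi>0$ unless $\bar I=\cD=0$, and in that case $\beta$ is uniform. If $s=k$, then $\Psi\ge-F(0)>0$ by Lemmas~\ref{lem:B} and~\ref{lem:heavy}.

Let $0<s<k$. For $t,y\ge0$ we have $\varphi(\min\{y,1\})+ty\ge1-\e^{-t}$. So each light row satisfies
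\[ \psi(A_i)+\frac\theta s\sum_{a\in B}A_{ia}\ge\frac{s\mu}k\bigl(1-\e^{-\theta/(s\mu)}\bigr)\ge T_2\enspace . \]
The column sums give $\sum_{i\notin B}\sum_{a\in B}A_{ia}\le\sum_{a\in B}\eps^{(a)}$. Apply Lemma~\ref{lem:heavy} with $\theta/s$ in place of $\theta$. Since $F$ is convex,
\begin{align*}
k\Psi&\ge(k-s)(T_2-T_0)-sF(\theta/s)\\
&\ge(k-s)(T_2-T_0)-(s-1)F(0)-F(\theta)\enspace ,
\end{align*}
which is positive by (iii). \proofend

\section{Choosing the parameters}\label{sec:par}

We verify the hypotheses of Lemma~\ref{lem:crit} for every $k\ge4$. This proves Proposition~\ref{prop:ent}, and with it all three theorems.

\subsection{The case $k\ge23$}

Take $u=1/2$, $z=1/4$, $\eps_0=1/m$, $\eps_1=1/2$, $\eta=0.13$, $\theta=0.17$ and $\mu=1-d/q^2$. Write
\[ x=L/q\le0.14253\enspace ,\qquad\delta=\ell_k-d\in[0,1)\enspace ,\qquad y=\e^{\delta/(k-3/2)}\enspace . \]
Then $1/k\le0.319x$ and $y\le\min\{1+\delta/20,\e^{0.33x}\}$. Also $d\ge140$, $\zeta\le0.567$, and
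\[ m\le2L+\frac{3L-1}{k-2}\le\min\{2.13L,\ 2L+0.41\}\enspace . \]
From~\eqref{eq:log},
\begin{equation}\label{eq:est}
k\lambda\le y\e^{-2x}\le\e^{-1.67x}\enspace ,\qquad k\Delta\ge\Bigl(1+\delta-\frac x6\Bigr)\Bigl(\frac12+\frac1{4k}\Bigr)\enspace .
\end{equation}
Next,
\[ \log\frac\Lambda\lambda\le\frac m{4q}+h_0+\frac\zeta{2q}\le(0.533+0.08+0.091)x\enspace , \]
so $k\Lambda\le y\e^{-1.29x}$. Finally, $T_0\le0.15343\lambda+0.256\lambda^2$ and $T_1\le\lambda/4+0.256\lambda^2$.

\paragraph{Light rows.}
Since $(1-\lambda/2)^2\ge q/k$, we have
\[ c\le\frac{k\lambda}{8(1-\e^2/(2q))}\le\frac{\e^{-1.67x}(1+1.42x)}8<\eta\enspace . \]
The bound $\gamma\ge2(L-1.05)$ gives $(1-\eta)\gamma\ge m/2$ and $\gamma\ge m/2+\zeta$. From $\log(1+t)\le t$,
\begin{equation}\label{eq:chi}
J(r)\le\frac d{2q^2k}\sum_j(kr_j-1)^2\enspace .
\end{equation}
At $r(1/2)$ this gives $J\le(L-x)/4$, while $I\ge(L-\log4)/2$. So $\varrho(1/2)\ge0$ follows from $0.185L+x/4\ge0.604$, which holds at $k=23$ and improves with $k$. As $\psi(0)=\Delta<\eta L$, we have $\varrho(0)<0$, and Lemma~\ref{lem:light} applies.

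For (i), \eqref{eq:chi} gives $k\psi(r)\ge\sum_j\bigl(\varphi(t_j)-\frac d{2q^2}(t_j-1)^2\bigr)$ with $t_j=kr_j\le k/2$. If $t_j\le1$, the summand is at least $\mu\varphi(t_j)$. If $t_j>1$, it is nonnegative, because for $k\ge23$
\[ \frac{\varphi(k/2)}{(k/2-1)^2}\ge\frac{2k(L-1-\log2)}{(k-2)^2}\ge\frac{kL}{q^2}\ge\frac d{2q^2}\enspace . \]
Since $1/\mu\le1+3x$, we obtain
\[ kT_2\ge\theta-\frac{\theta^2}{2\mu}\ge0.1555-0.044x\enspace ,\qquad kT_0\le0.1535-0.145x\enspace . \]
Thus $k(T_2-T_0)\ge0.1x$.

\paragraph{Heavy rows.}
We have $g'(0)\le7m/8$ and $g(\eps_0)\le\e^{1/2}(1-\frac34(1-1/d)^d)\le1.1955$. Hence $\Gamma\le0.946m$ and
\[ \Gamma\Lambda\le0.946\,m\Lambda\le2.022\,x\e^{-1.29x}\le0.24\enspace . \]
It follows that $\Lambda g(\eps_0)/\eps_0\le0.304$. Since $\sigma/2\le L/2-1/4+0.786x-x/4$,
\[ 2\Lambda g(1/2)\le2\e^{-1/4}k^{-1/2}\e^{-0.42x}\le0.306\enspace , \]
the middle expression being decreasing in $k$. So $\Upsilon<\e^{-1-\theta}$, and the second entry in~\eqref{eq:cert} is negative.

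To bound $F(0)$ we may take $\tau=\e^{-2.4x}$, as $2.4\,\e^{-1.11x}\ge2.022$. By convexity, $\e^{-2x}+\e^{1.11x}\le2-0.53x$ in our range. Then~\eqref{eq:cert} and~\eqref{eq:est} give
\[ kF(0)\le\frac y4\bigl(\e^{-2x}+\e^{1.11x}\bigr)+\frac{0.256}k-k\Delta\le-0.045x\enspace . \]
To bound $F(\theta)$ we may take $\tau=\e^{-\theta-3.3x}$, as $3.3\,\e^{-\theta-2.01x}\ge2.022$. This increases the previous bound by at most $\frac y4(\e^{\theta+2.01x}-\e^{1.11x})\le0.11$. Thus $kF(\theta)\le0.11<0.045L=0.045\,qx$, and (ii) and (iii) hold.

\subsection{The case $k\le22$}

For $k=4$ we have $d=8$. Take $u=\eps_1=0$ and $\eta=0.01$. Then $f[\frac16,\frac16,\frac12]>0.2$. By~\eqref{eq:row}, the values of $\varrho$ at $0.2,0.3,0.4$ are $0.092,0.068,0.076$ to three places. A convex function with these values is positive, so Lemmas~\ref{lem:light} and~\ref{lem:crit} apply.

For $5\le k\le22$ the degrees are, in order,
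\[ 13,\ 18,\ 24,\ 30,\ 36,\ 42,\ 49,\ 56,\ 63,\ 70,\ 77,\ 84,\ 92,\ 100,\ 107,\ 115,\ 123,\ 131\enspace . \]
Take $\mu=\eta$ and the parameters below. Each remaining check is an evaluation of one of the closed formulas above. The last column is a lower bound.
\[\begin{array}{c|cccccc|c}
k&u&z&\eps_0&\eps_1&\eta&\theta&\psi(\eps_1)/I(\eps_1)\\ \hline
5&0&3/4&0.31&0.31&0.0001&0&0.0004\\
6&0&3/5&0.3&0.3&0.01&0&0.013\\
7&\;1/10\;&\;1/2\;&\;0.34\;&\;0.34\;&\;0.008\;&\;0.005\;&0.0082\\
8&1/6&2/5&0.3&0.35&0.018&0.013&0.0183\\
9&0&1/2&0.3&0.3&0.01&0&0.016\\
10&0&1/2&0.3&0.3&0.02&0&0.03\\
11\mbox{--}22&1/4&3/8&0.25&0.5&0.1&0.035&0.12
\end{array}\]
In each case $(1-\eta)\gamma\ge m/2$ and $\gamma\ge m\eps_1+\zeta$. The last column gives $\varrho(\eps_1)\ge0$. Also $\varrho(1/4)<0$ for $k\le10$, and $\varrho(0)<0$ for $k\ge11$. So Lemma~\ref{lem:light} applies.

When $u=0$ we have $c=T_0=T_2=0$. In the other cases $c<\eta$ and $T_0<T_2$, as follows.
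\[\begin{array}{c|ccc}
k&c\le&kT_0\le&kT_2\ge\\ \hline
7&0.0061&0.0032&0.0037\\
8&\;0.0146\;&\;0.0092\;&\;0.00925\;\\
11\mbox{--}22&0.031&0.029&0.0295
\end{array}\]
Since $F$ is increasing, (ii) and (iii) now follow from $F(\theta)<0$. The next table gives a value of $\tau$ with $\Gamma\Lambda\le\tau(\log(1/\tau)-\theta)$, and the resulting bound in~\eqref{eq:cert}.
\[\begin{array}{c|cccc|c|cc}
k&\Lambda\le&\Gamma\Lambda\le&\Upsilon\le&T_1\le&\tau&\;F(\theta)+\Delta\le\;&\Delta\ge\\ \hline
5&\;0.1257\;&\;0.3023\;&\mbox{--}&\;0.0036\;&\;0.608\;&0.1587&0.1590\\
6&0.1163&0.3294&\mbox{--}&0.0100&0.54&0.1393&0.1508\\
7&0.0955&0.3193&\mbox{--}&0.0105&0.565&0.0951&0.0961\\
8&0.0857&0.3204&\;0.4331\;&0.0138&0.55&0.0762&0.0764\\
9&0.0788&0.2891&\mbox{--}&0.0127&0.63&0.0753&0.0771\\
10&0.0758&0.2872&\mbox{--}&0.0124&0.63&0.0726&0.0900\\
11&0.0678&0.2845&0.387&0.0108&0.6&0.0537&0.0627\\
12&0.0618&0.2695&0.363&0.0099&0.625&0.0470&0.0485\\
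13\mbox{--}17&0.0578&0.2596&0.347&0.0094&0.645&0.0431&0.0436\\
18\mbox{--}22&0.0442&0.2270&0.315&0.0074&0.695&0.0313&0.0324
\end{array}\]
In every line $F(\theta)<0$, and the proof is complete. \proofend

\section{Directions for further work}

\paragraph{The exceptional degrees.}
Theorem~\ref{thm:chi} leaves at most one degree undecided for each $k$, and only when $\ell_k$ lies just below an integer. The prediction of~\cite{ZK}, as tabulated in~\cite{ACG}, is that the degrees $5,9,14,19,43,85$ all take the smaller of their two possible values. Our weights see only the colors adjacent to a vertex. Weights that see a larger neighborhood may reach some of these degrees.

\paragraph{Binomial random graphs.}
Regularity enters in~\eqref{eq:psi}, where the ends of a random edge have the same overlap as a random vertex. This is what separates the rows. It would be interesting to have a bound for $\mathcal G(n,d/n)$ that is as sharp and also holds for every $k$.

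\end{document}
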